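# Maximum Casimir force between a plate and a conducting surface with rectangular trench arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the Casimir force between a plate and a perfectly conducting array of rectangular trenches. For deep trenches at 50% duty cycle, the supremum of the force over all periods is 1.427 times the pairwise additive value, rather than the accepted factor of 2. The difference comes from one polarization that enters the trenches however narrow they are. We prove that this polarization never gives the larger force, for any uniaxial profile. At the dimensions of the silicon trench experiment of Chan *et al.*, ideal conductors deviate from additivity by at most 26% to 30%, compared with about 40% predicted earlier and about 20% measured. Roughly half or more of the discrepancy attributed to finite conductivity therefore lies in the ideal-conductor calculation.

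---

Two ideal mirrors at separation $z$ attract with the pressure $P_c=\pi^2\hbar c/240z^4$ because they constrain the fluctuations of the electromagnetic field [1]. For a patterned mirror, the simplest estimate adds up the contributions of its parts. If deep trenches leave a solid fraction $p$, this pairwise additive approximation (PAA) gives $pP_c$. Fluctuation forces are not additive, and the ratio $\rho=P/pP_c$ measures how far the true pressure $P$ departs from the estimate. A basic question is how large this ratio can be.

The standard answer is due to Büscher and Emig [2,3]. They concluded that when the period $\lambda$ tends to zero, both polarizations see a flat mirror at the top of the trenches. This gives $\rho\to2$ for $p=1/2$. Chan *et al.* [4] measured deviations from PAA of up to 20% on silicon trenches, about half of what Ref. [2] predicts at their dimensions, and suggested finite conductivity as the cause. Numerical calculations for real materials then reproduced the data [5,6] and were extended to other gratings [7,8]. The failure of the ideal-conductor curve has since been treated as a material effect [5,7]. To our knowledge, the curve itself has not been corrected.

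In this Letter, we show that the ideal-conductor limit is different, and we determine the maximum force exactly. Let the trenches have depth $t\le\infty$ and width $w=v\lambda$, with $v=1-p$. The temperature is zero, and $z$ is measured from the ridge tops. Write $\mathbf q=(k,\boldsymbol\kappa)$, where $k$ is the wave number across the trenches. The two-vector $\boldsymbol\kappa$ combines the imaginary frequency $\xi/c$ with the wave number along them. We prove that, as $\lambda\to0$, the pressure tends to

$$
P_0=\frac{P_c}{2}+\hbar c\int\frac{d^3q}{(2\pi)^3}\,\frac{q\,r e^{-2qz}}{1-re^{-2qz}},\qquad
r=\frac{q-v\kappa\tanh\kappa t}{q+v\kappa\tanh\kappa t}.\tag{1}
$$

For $p\le0.51$, which covers both samples of Ref. [4], we also prove that at every period, depth and separation

$$
0<P_0-P\le\frac{8v^2\lambda}{3\pi z}\,P_c .\tag{2}
$$

Thus $P_0$ is the least upper bound of the pressure over all periods. For $p=1/2$ and $t=\infty$ this gives

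$$
\sup_\lambda\rho=1+\frac{90}{\pi^4}\sum_{l\ge1}\frac{M_l}{l^4}\simeq1.427,\qquad
M_l=\int_0^{\pi/2}\Big(\frac{2-\sin\vartheta}{2+\sin\vartheta}\Big)^{l}\sin\vartheta\,d\vartheta .\tag{3}
$$

The first four integrals are $0.44639$, $0.21603$, $0.11463$ and $0.06685$. Since $M_l$ decreases, the value in Eq. (3) lies between $1.4264$ and $1.4267$.

In a uniaxial geometry, the field separates into a transverse magnetic (TM) scalar with Dirichlet conditions and a transverse electric (TE) scalar with Neumann conditions [2,9]. A narrow trench expels the TM field. The TE field, however, has a mode that is uniform across the trench, and this mode penetrates to a depth $1/\kappa$ whatever the width. The coefficient $r$ describes this mode. It is the continuation to imaginary frequency of the classical reflection coefficient of a corrugated conductor [10]. Our third result is that the polarizations are always ordered:

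$$
P_{\rm TE}\le P_{\rm TM}.\tag{4}
$$

This holds for every periodic uniaxial Lipschitz profile, at every separation and temperature. It had been observed to second order in the amplitude of sinusoidal corrugations [9], whereas the reverse ordering was reported for rectangular corrugations of long period [2].

We obtain these results from an exact variational expression for the pressure, similar in spirit to the aperture principles of diffraction theory [11]. Set $\hbar=c=z=1$ and $K=2\pi/\lambda$. The grating lies in $y\le0$ and is periodic in $x$, and the plate is at $y=1$. On the plane $y=0$, inner products are averages over one period. We expand functions there in the waves $e_n=e^{ik_nx}$, with $k_n=k+nK$, and denote the coefficients by a subscript $n$. Let $Qe_n=q_ne_n$, where $q_n=(\kappa^2+k_n^2)^{1/2}$.

The grating enters through the energy

$$
E[u]=\lambda^{-1}\int\big(|\nabla u|^2+\kappa^2|u|^2\big)\,dx\,dy ,
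$$

integrated over the vacuum part of one period in $y<0$. Define $(g,\Lambda g)$ as the least energy of a field equal to $g$ at $y=0$. For TM, the field must also vanish on the metal. For TE we need the inverse form, $(j,\Lambda^{-1}j)=\sup_u|(j,u)|^2/E[u]$. Both forms are infinite unless $g$ or $j$ is supported on the openings.

Matching incident and reflected waves through $\partial_yu=\Lambda u$ gives the reflection operator $2(Q+\Lambda)^{-1}Q-1$. We conjugate it by $Q^{1/2}$ and multiply by the reflection coefficient of the plate, which is $-1$ for TM and $+1$ for TE. The result is $R=1-2(1+Z)^{-1}$, where

$$
Z_{\rm TM}=Q^{-1/2}\Lambda Q^{-1/2},\qquad Z_{\rm TE}=Q^{1/2}\Lambda^{-1}Q^{1/2}.
$$

The scattering formula [5,12] states that each polarization contributes the pressure

$$
\int\frac{d^2\kappa}{(2\pi)^2}\int_0^K\frac{dk}{2\pi}\,{\rm tr}\,Q\big[(1-e^{-Q}Re^{-Q})^{-1}-1\big].\tag{5}
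$$

Now apply $(A+B)^{-1}=A^{-1}-A^{-1}(A^{-1}+B^{-1})^{-1}A^{-1}$ with $A=e^{2Q}-1$ and $B=2(1+Z)^{-1}$:

$$
(1-e^{-Q}Re^{-Q})^{-1}=\frac1{1-e^{-2Q}}-\frac12\,\frac1{\sinh Q}\,(\coth Q+Z)^{-1}\frac1{\sinh Q}.\tag{6}
$$

The first term gives the flat-mirror pressure. In the second, the sum over diagonal elements extends $k$ to the whole line. With $\chi=\coth q$, we find for $\alpha={\rm TM},{\rm TE}$

$$
P_\alpha=\frac{P_c}2(1-\Delta_\alpha),\qquad
\Delta_\alpha=\Big\langle\frac{1+\chi}{N_\alpha}\Big\rangle,\qquad
\langle f\rangle=\frac{30}{\pi^5}\int d^3q\;q(\chi-1)f .\tag{7}
$$

This average is isotropic and satisfies

$$
\langle1\rangle=1,\qquad\langle q(1+\chi)\rangle=4,\qquad\langle\chi-1\rangle=\frac{180\zeta(3)}{\pi^4}-2<0.222 .
$$

In Eq. (7), $1/N=(e_0,(\coth Q+Z)^{-1}e_0)$. Equivalently, $N$ is the minimum of $(f,(\coth Q+Z)f)/|f_0|^2$. Substituting $f=Q^{1/2}g$ or $f=Q^{-1/2}j$ gives

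$$
N_{\rm TM}=\min_g\frac{\sum_nq_n\coth q_n\,|g_n|^2+(g,\Lambda g)}{q\,|g_0|^2},\tag{8}
$$

$$
N_{\rm TE}=\min_j\frac{\sum_nq_n^{-1}\coth q_n\,|j_n|^2+(j,\Lambda^{-1}j)}{q^{-1}|j_0|^2}.\tag{9}
$$

Every trial function therefore bounds the pressure from above, with all multiple reflections included. As a check, a flat mirror lowered by $t$ has $N=\coth q+\coth qt$, and Eq. (7) returns Casimir's pressure at distance $1+t$.

To prove Eq. (4), we turn each TM trial function into a TE one. A related device is used to compare Dirichlet and Neumann eigenvalues [13]. Given $g$, let $U$ be its least-energy continuation into $y<0$, extended by zero in the metal. Put $j=\kappa^2g-ik\,\partial_xg$. Then $j_n=(\kappa^2+kk_n)g_n$, so $j_0=q^2g_0$ and $|j_n|\le qq_n|g_n|$. For any smooth, decaying Bloch field $u$, integration by parts gives

$$
(j,u)=\frac1\lambda\int_{y<0}\Big[\partial_y\bar U\,(\kappa^2u-ik\,\partial_xu)+\partial_yu\,(\kappa^2\bar U+ik\,\partial_x\bar U)\Big]dx\,dy .\tag{10}
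$$

The integrand vanishes in the metal. Moreover $|\kappa^2u-ik\partial_xu|\le q(\kappa^2|u|^2+|\partial_xu|^2)^{1/2}$, and likewise for $\bar U$. The Cauchy–Schwarz inequality yields $|(j,u)|^2\le q^2E[U]E[u]$. Hence $(j,\Lambda_{\rm TE}^{-1}j)\le q^2(g,\Lambda_{\rm TM}g)$, and comparison of Eqs. (8) and (9) shows that $N_{\rm TE}\le N_{\rm TM}$. This holds for each $\mathbf q$, so Eq. (4) also holds when the frequency integral is replaced by a Matsubara sum.

For rectangular trenches, the forms are diagonal in the modes of the opening $|x|<w/2$. Let $\mu_m=m\pi/w$ and $\Omega_m=(\kappa^2+\mu_m^2)^{1/2}$. For TM, $\Lambda$ equals $\Omega_m\coth\Omega_mt$ on the sine modes, $m\ge1$. For TE, it equals $\Omega_m\tanh\Omega_mt$ on the cosine modes, $m\ge0$. We use repeatedly that

$$
F(X)=\sqrt X\coth\sqrt X=1+2\sum_{l\ge1}\frac{X}{X+\pi^2l^2}
$$

is concave.

For TM, take $g=e^{ikx}\cos(\pi x/w)$ on the opening. Then $\|g\|^2/|g_0|^2=\pi^2/8v$. The operators $Q^2$ and $\Omega^2$ both have the mean value $q'^2=q^2+\pi^2/w^2$ in this state. Jensen's inequality gives

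$$
N_{\rm TM}\le\frac{\pi^2q'}{8vq}(\coth q'+\coth q't)\le\frac{\pi^2q'}{8vq}(1+\chi)\coth qt .\tag{11}
$$

For TE, take $j=e^{ikx}$ on the opening. Its coefficients are $vS_n$, where $S_n=\sin(\pi nv)/\pi nv$ and $\sum_{n\ne0}S_n^2=p/v$. Let $s=\kappa/q$. Since $\Lambda\ge\kappa\tanh\kappa t$ on the opening,

$$
N_{\rm TE}\le N_0+\sum_{n\ne0}S_n^2\,\frac{q\coth q_n}{q_n},\qquad N_0=\chi+\frac{\coth\kappa t}{vs}.\tag{12}
$$

Put $\Delta_0=\langle(1+\chi)/N_0\rangle$. The scalar version of Eq. (6) shows that Eq. (1) is the same as $P_0=P_c(1-\Delta_0/2)$. Therefore

$$
P_0-P=\tfrac12P_c\,(\Delta_{\rm TM}+\Delta_{\rm TE}-\Delta_0).
$$

We first bound this difference from above. For TM, $\Lambda\ge\pi/w$ and $|g_0|^2\le v\|g\|^2$, so $1/N_{\rm TM}\le qvw/\pi$. For TE, we use $|j_0|^2\le(j,\Lambda^{-1}j)(e_0,\Lambda e_0)$. The cosine coefficients $c_m$ of $e_0$ on the opening obey $\sum|c_m|^2=v$ and $\sum\mu_m^2|c_m|^2=vk^2$. Because $\tanh(\Omega t)/\Omega$ decreases with $\Omega$,

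$$
\Omega_m\tanh\Omega_mt\le\kappa\tanh\kappa t+\mu_m\le\kappa\tanh\kappa t+\mu_m^2w/\pi .
$$

It follows that $N_{\rm TE}\ge\chi+1/Y$, with $Y=v(\kappa\tanh\kappa t+k^2w/\pi)/q$. The function $1/(\chi+1/Y)$ has slope at most one in $Y$, so $1/N_{\rm TE}\le1/N_0+vwk^2/\pi q$. Averaging gives

$$
\Delta_{\rm TM}\le\frac{4vw}{\pi},\qquad\Delta_{\rm TE}-\Delta_0\le\frac{4vw}{3\pi}.\tag{13}
$$

This proves the right side of Eq. (2), for all $p$.

The left side requires two estimates of the sum in Eq. (12). Note that $q_n$ is the distance from $\mathbf q$ to a point on the $k$ axis at distance $a=|n|K$ from the origin. We denote averages over directions by a bar. The multipole expansion of $1/q_n$ gives

$$
\overline{q/q_n}=\min(1,q/a),\qquad\overline{s^2q/q_n}=\tfrac23\,h(q/a).\tag{14}
$$

Here $h(X)=X-X^3/5$ for $X\le1$ and $h(X)=1-1/(5X^2)$ for $X\ge1$. The function $h$ is concave and at most $\min(1,X)$. By Cauchy–Schwarz, $\overline{sq/q_n}\le\sqrt{2/3}\,\min(1,q/K)$ for $n\neq0$.

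The second estimate holds for $n\ne0$ and any nondecreasing function $T\ge0$. With $\theta$ the step function,

$$
\Big\langle s\,T(\kappa)\,\frac{q(\coth q_n-1)}{q_n}\Big\rangle\le\big\langle\theta(q-K/2)\,T(q)\,(\chi-1)\big\rangle .\tag{15}
$$

To see this, write $b(q)=q(\coth q-1)$ and use bipolar coordinates, $d^3q=2\pi qq_n\,dq\,dq_n/a$. The left side becomes

$$
\frac{60}{\pi^4a}\int b(q)\,b(q_n)\,T(\kappa)\,\frac{\kappa}{q_n}\,q\,dq\,dq_n .
$$

Let $\ell=(q+q_n)/2$. The function $b$ is log-concave, since $(\ln b)''=\sinh^{-2}q-q^{-2}<0$. Hence $b(q)b(q_n)\le b(\ell)^2$. Also $\kappa\le q_n$ and $\kappa\le\ell$. Integrating over $q-q_n\in[-a,a]$ leaves the bound $(120/\pi^4)\int_{a/2}^\infty\ell\,b(\ell)^2T(\ell)\,d\ell$. As $a\ge K$, Eq. (15) follows.

We can now compare the two polarizations. Equation (12) implies

$$
\frac1{N_0}-\frac1{N_{\rm TE}}\le\frac1{N_0^2}\sum_{n\ne0}S_n^2\frac{q\coth q_n}{q_n},
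\qquad
N_0^2\ge\frac{\coth\kappa t}{vs}\Big(2\chi+\frac1v\Big)\ge\frac{(1+\chi)\coth\kappa t}{vs\max(v,\frac12)} .
$$

Split $\coth q_n$ into $1$ and $\coth q_n-1$. For the first part, use $\tanh\kappa t\le\tanh qt$ and the bound on $\overline{sq/q_n}$. For the second, use Eq. (15) with $T(\kappa)=\tanh\kappa t$. There $\chi-1$ decreases with $q$ and the remaining factor increases. By Chebyshev's integral inequality, $\chi-1$ may thus be replaced by its mean. With $X=q/K$, we obtain

$$
\Delta_0-\Delta_{\rm TE}\le\langle L(X)\tanh qt\rangle,\qquad
L(X)=p\max(v,\tfrac12)\big[0.817\min(1,X)+0.222\,\theta(X-\tfrac12)\big].\tag{16}
$$

The right side vanishes as $K\to\infty$. Together with Eq. (13), this proves the limit (1) for all $p$. Meanwhile Eq. (11) gives

$$
\Delta_{\rm TM}\ge\langle\gamma(X)\tanh qt\rangle,\qquad
\gamma(X)=\frac{8v}{\pi^2}\,\frac{X}{\sqrt{X^2+1/(4v^2)}} .\tag{17}
$$

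Suppose $p\le0.51$. Then $p\max(v,\frac12)\le0.255$, so $L(\frac12{+})<0.161$ and $L(1)<0.265$. The function $\gamma$ increases with $v\ge0.49$, so $\gamma(\frac12)>0.174$ and $\gamma(1)>0.277$. Now $\gamma$ is concave and increasing, with $\gamma(0)=0$. The function $L$ is linear on $[0,\frac12)$ and on $(\frac12,1]$, and constant beyond. Hence $\gamma>L$ for all $X>0$, and $\Delta_{\rm TM}>\Delta_0-\Delta_{\rm TE}$. This completes the proof of Eqs. (2) and (3).

Real materials cannot exceed this maximum. We use the positivity argument of Ref. [14], which has also been applied to bound forces on atoms [15]. Let both bodies be local, isotropic and nonmagnetic, with $\varepsilon(i\xi)\ge1$, and put $V=\xi^2(\varepsilon-1)$ on the grating. Let $G_0$ be the free electromagnetic Green function and $G_0-S\ge0$ the Green function with the plate alone. The operator $S$ is a superposition of positive rank-one operators with weights $|r_\sigma|e^{-2qz}$, where $r_\sigma$ are the Fresnel coefficients. Differentiating the interaction energy gives the force

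$$
\frac1{2\pi}\int_0^\infty d\xi\;{\rm Tr}\big[(-\partial_zS)\,(V^{-1}+G_0-S)^{-1}\big].
$$

Both factors are positive operators that increase with $|r_\sigma|$, and the second also increases with $V$. The force is therefore largest for $|r_\sigma|=1$ and $V\to\infty$, which is the ideal case. In particular, no choice of such materials or of the period gives more than $0.714\,P_c$ on infinitely deep trenches at 50% duty cycle.

The experiment was performed at $z\sim\lambda/2$, where sharper upper bounds are available. Take $p=1/2$, as in the theoretical curves of Ref. [4], together with $t\ge1$ and $K\ge2$. For any $\psi\ge0$, Eq. (7) and Cauchy–Schwarz give

$$
\Delta\ge\frac{\langle\psi\rangle^2}{\langle\psi^2N/(1+\chi)\rangle},\qquad
\Big\langle\frac f{1+\chi}\Big\rangle=\frac{45}{\pi^4}[f],\qquad
[f]=\frac83\int_0^\infty q^3e^{-2q}\,\bar f\,dq .\tag{18}
$$

The moments we need are $[1]=1$, $[q]=2$, $[q^2]=5$, $[\chi]=2\zeta(4)-1$ and $[q\chi]=4\zeta(5)-2$.

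For TM, we use the electrostatic potential $\Phi$ of grounded, infinitely deep trenches in a unit field. This is a classical problem [16], solved by the conformal map

$$
\frac{d(x+iy)}{d\eta}=\frac\lambda\pi\Big(1-\frac{v^2}{\sin^2\eta}\Big)^{1/2},\qquad\Phi=\frac\lambda\pi\,{\rm Im}\,\eta .
$$

Along $\eta=\pi/2+i\sigma$, the difference $\Phi-y$ tends to

$$
\delta=\frac\lambda\pi\int_0^\infty\Big[1-\sqrt{1-v^2\,{\rm sech}^2\sigma}\,\Big]d\sigma=\frac\lambda\pi\int_0^v{\rm artanh}\,v'\,dv' .\tag{19}
$$

At $v=1/2$, $K\delta=\frac32\ln3-2\ln2$ and $\mu_m=mK$. Let $\varphi(x)=\Phi(x,0)$ have Fourier coefficients $\varphi_n$ and orthonormal sine coefficients $\beta_m$. Then $\varphi_0=\delta$. Continuity of $\partial_y\Phi$ across the opening, tested against $\varphi$, gives

$$
K\sum_n|n||\varphi_n|^2+K\sum_mm\beta_m^2=\delta .
$$

Insert $g=e^{ikx}\varphi$ in Eq. (8). Since $|\varphi_n|=|\varphi_{-n}|$, we can pair these harmonics and use

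$$
\tfrac12\big(F(q_n^2)+F(q_{-n}^2)\big)\le F(q^2+n^2K^2)\le|n|\,F(q^2+K^2),\qquad n\neq0 .
$$

In the trench, take $e^{ikx}$ times the real continuation of $\varphi$ that has least energy when $\kappa$ is replaced by $q$. For $t\ge1$, its energy is at most $\sum_m\beta_m^2F(q^2+m^2K^2)$. Hence $qN_{\rm TM}\le q\chi+F(q^2+K^2)/(K\delta)$. Choose $\psi=\sqrt q$, for which $\langle\psi\rangle=\Gamma(\frac92)\zeta(\frac92)/(6\sqrt2\,\zeta(4))$. Equation (18) and Jensen's inequality then give

$$
\Delta_{\rm TM}\ge\frac{3.862}{2.148+3.823\,F(5+K^2)} .\tag{20}
$$

For TE, choose $\psi=s$, so that $\langle\psi\rangle=\pi/4$. By Eq. (12), the denominator in Eq. (18) is at most the sum of four terms.

(a) The value of $N_0$ at infinite depth contributes $(45/\pi^4)\big(\frac23[\chi]+\frac\pi2\big)$.

(b) Finite depth adds $(60/\pi^5)\int d^3q\,\kappa e^{-2q}(\coth\kappa t-1)$. Using $e^{-2q}\le e^{-2|k|}$, this is at most $60\zeta(3)/(\pi^4t^3)$.

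(c) By Eq. (14) and the concavity of $h$, the terms $q/q_n$ contribute at most

$$
\frac{30}{\pi^4}\sum_{n\ne0}S_n^2\,h\Big(\frac2{|n|K}\Big)\le\frac{240}{\pi^6}\Big(\frac{7\zeta(3)}{4K}-\frac8{5K^3}\Big).
$$

(d) By Eq. (15) and $s/(1+\chi)\le\frac12$, the terms with $\coth q_n-1$ contribute at most $\frac12\langle\theta(q-K/2)(\chi-1)\rangle$. On this range, $\chi-1\le2e^{-2q}/(1-e^{-K})$, and the integral is elementary.

Adding the four terms, we find $\Delta_{\rm TE}\ge\pi^2/(16D)$, where

$$
D=1.0844+\frac{0.7405}{t^3}+\frac{0.5252}{K}-\frac{0.3994}{K^3}+0.01925\,\frac{4K^3+6K^2+6K+3}{(e^K-1)^2}.\tag{21}
$$

We compare these bounds with sample B of Ref. [4], for which $\lambda=400$ nm and $t\ge0.98\ \mu$m. As in that work, the force gradient on the sphere is taken to be proportional to the pressure on a plate. For $p=1/2$ we have $\rho=2-\Delta_{\rm TM}-\Delta_{\rm TE}$. Table I covers the range in which the reported discrepancy exceeded the measurement uncertainty.

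**TABLE I.** Bounds for ideal conductors, obtained by substitution in Eqs. (20) and (21).

| $z$ (nm) | $K=2\pi z/\lambda$ | $\Delta_{\rm TM}\ge$ | $\Delta_{\rm TE}\ge$ | $\rho\le$ |
|---|---|---|---|---|
| 150 | $3\pi/4$ | 0.264 | 0.474 | 1.262 |
| 200 | $\pi$ | 0.228 | 0.492 | 1.280 |
| 250 | $5\pi/4$ | 0.198 | 0.502 | 1.300 |

Reference [4] quotes a measured $\rho\approx1.2$ and an ideal-conductor deviation about twice as large, that is, $\rho\approx1.4$. The latter value is excluded at all three separations. The TE pressure exceeds its additive value by at most 5.2% at 150 nm, and it lies below that value at 250 nm. For infinitely deep trenches of short period it tends to $0.427$ of the flat-mirror TE pressure. Reference [2] gives 1 for this limit and treats the additive value $1/2$ as a lower bound.

Table I gives only upper bounds, so it does not decide whether the remaining difference from the data is a material effect. Our trial functions are also too crude to give a comparable test for the 1 $\mu$m sample. The limit in Ref. [2] was inferred from low-order truncations of a Fourier representation. We have not located the step at which its TE part fails, and our proofs do not rely on that representation. The measurement [4] and the calculations for silicon [5,6] are unaffected.

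In conclusion, we found the maximum Casimir force on rectangular trench arrays with solid fraction up to 0.51, at any depth. For deep trenches at 50% duty cycle, the deviation from PAA is always below 43% and approaches $42.7\%$ as the period vanishes. The TE force never exceeds the TM force. The disagreement between the trench experiment and ideal-conductor theory is therefore substantially smaller than has been believed.

---

[1] H. B. G. Casimir, Proc. K. Ned. Akad. Wet. **51**, 793 (1948).

[2] R. Büscher and T. Emig, Phys. Rev. A **69**, 062101 (2004); T. Emig, arXiv:cond-mat/0311465.

[3] T. Emig, *Casimir forces and geometry in nanosystems*, arXiv:0901.4568.

[4] H. B. Chan *et al.*, Phys. Rev. Lett. **101**, 030401 (2008).

[5] A. Lambrecht and V. N. Marachevsky, Phys. Rev. Lett. **101**, 160403 (2008).

[6] P. S. Davids, F. Intravaia, F. S. S. Rosa, and D. A. R. Dalvit, Phys. Rev. A **82**, 062111 (2010).

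[7] Y. Bao *et al.*, Phys. Rev. Lett. **105**, 250402 (2010).

[8] F. Intravaia *et al.*, Nat. Commun. **4**, 2515 (2013).

[9] T. Emig, A. Hanke, R. Golestanian, and M. Kardar, Phys. Rev. Lett. **87**, 260402 (2001).

[10] R. S. Elliott, IRE Trans. Antennas Propag. **2**, 71 (1954); F. J. García-Vidal, L. Martín-Moreno, and J. B. Pendry, J. Opt. A **7**, S97 (2005).

[11] H. Levine and J. Schwinger, Phys. Rev. **74**, 958 (1948).

[12] A. Lambrecht, P. A. Maia Neto, and S. Reynaud, New J. Phys. **8**, 243 (2006).

[13] L. E. Payne, J. Rational Mech. Anal. **4**, 517 (1955).

[14] O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006).

[15] P. S. Venkataram, S. Molesky, P. Chao, and A. W. Rodriguez, Phys. Rev. A **101**, 052115 (2020).

[16] S. Richardson, J. Fluid Mech. **49**, 327 (1971).
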